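\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tdlim}{\lim_{\mathrm{th}}}
\newcommand{\qed}{\hfill{\sc Q.E.D.}\medskip}

\begin{document}

\title{Sharp Mixing Rates for the Quantum Hard-Rod Gas in the Maxwell-Boltzmann Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $m$ distinguishable quantum rods on a circle of length $L$, in the canonical Gibbs state $\omega_L$. At every positive temperature and every density below close packing, all bounded local observables $A,B$ that are symmetric in the particles satisfy, in the thermodynamic limit,
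\[
\Big|\tdlim\big[\omega_L(e^{itH}Ae^{-itH}B)-\omega_L(A)\,\omega_L(B)\big]\Big|
\le C\,\|A\|\,\|B\|\,|t|^{-1/2}.
\]
The rate becomes $|t|^{-1}$ if one of the observables preserves the order of the rods, which covers the Bose and Fermi statistics. Both rates are optimal, and we compute the leading terms.

For the ideal gas, whose mixing was proved by Lenci, we obtain the finite-volume bound $C\|A\|\|B\|(|t|^{-1}+L^{-1})$.
\end{abstract}

\section{Introduction.}

Our aim is to determine how fast a one-dimensional quantum gas mixes, and how a hard-core interaction changes that speed. The starting point is Lenci's theorem \cite{L} on the ideal gas in the Maxwell-Boltzmann statistics:
\begin{equation}\label{mix}
\lim_{|t|\to\infty}\tdlim\omega_L(A(t)B)=\tdlim\omega_L(A)\cdot\tdlim\omega_L(B).
\end{equation}
Here $A,B$ quantize symmetric classical observables, and $\tdlim$ means $m,L\to\infty$ with $m/L\to\rho$. The theorem gives no rate and prescribes the order of the limits. Its proof uses the exact Egorov theorem, and so depends on the absence of interaction.

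In classical mechanics, the ergodic theory of the ideal gas \cite{VS} was soon extended to hard rods \cite{S,AGL}. In quantum mechanics, mixing is well understood for free gases \cite{BR} and harmonic chains \cite{GM}. For general interacting spin systems one has ergodicity along almost every space-time ray \cite{AD} and a hydrodynamic projection theorem on the Euler scale \cite{D}. Both concern averaged correlations.

Quantum hard rods are solvable by a change of coordinates \cite{N,Su}, and the closest results to ours concern their density-density correlation. Gamayun and Panfil \cite{GP} expressed it as a sum, over the number of scattered particles, of Fourier integrals of Fredholm determinants with respect to a twist angle. By a formal small-twist expansion, Gamayun \cite{G} recovered from this the $1/t$ law predicted by generalized hydrodynamics \cite{DS}. Determinants of this type are analyzed by Riemann-Hilbert methods in \cite{GKM}. We borrow the sum over scattered particles and the small-twist expansion from \cite{GP,G}. What we add is a proof, starting from the finite system, that applies to every bounded local observable and to distinguishable particles.

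Compared with the ideal gas, the following points need new arguments.
\begin{itemize}
\item[(i)] The coordinates that make the motion free destroy locality. Lemma \ref{anchor} rewrites an arbitrary local observable in terms of local fermion operators and the counting function.
\item[(ii)] A symmetric operator can exchange neighboring rods, while the dynamics cannot. An exchange made at time $0$ can therefore be undone at time $t$ only on the same rods, which have diffused in the meantime. This produces a $t^{-1/2}$ tail. The mechanism is that of tagged-particle diffusion \cite{J} and of spin diffusion in the impenetrable gas \cite{GHPZ}.
\item[(iii)] We assume no smoothness of the observables. We therefore estimate correlations as functionals, in norm, including at twists where the determinants may vanish.
\end{itemize}

The outcome is that (\ref{mix}) holds for hard rods with the optimal error $O(|t|^{-1/2})$, or $O(|t|^{-1})$ in the absence of exchanges, and that the leading term can be found in both cases. For the ideal gas we show that the two limits in (\ref{mix}) can be taken simultaneously.

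Section \ref{model} describes the model, \S\ref{results} states the theorems and \S\ref{proofs} proves them. Four technical lemmas are proved in the appendix.

\section{The Hard-Rod Gas and Its Quantization.}\label{model}

\subsection{The classical model.}

Fix a rod length $a>0$, an inverse temperature $\beta>0$ and a density $0<\rho<1/a$. As in \cite{L}, positions on the circle are lifted to $\R$, so the configuration space is
\[
\Omega=\{X\in\R^m:\ \operatorname{dist}(X_i-X_j,L\Z)>a\ \text{ for } i\ne j\}.
\]
List the points of $\bigcup_i(X_i+L\Z)$ in increasing order as $(x_j)_{j\in\Z}$, so that $x_{j+m}=x_j+L$. Fix the origin of the labels by $\sum_1^m x_j=\sum_1^m X_i$. Then $(x_1,\dots,x_m)$ lies in the chamber
\[
\cC=\{x_j+a<x_{j+1}\text{ for all }j\in\Z\}.
\]
Moreover $X_i=x_{\gamma(i)}$ for a unique $\gamma$ in the group $W$ of bijections of $\Z$ with $\gamma(j+m)=\gamma(j)+m$ and $\sum_1^m(\gamma(j)-j)=0$. Thus $\Omega=\cC\times W$, and $W$ indexes the connected components.

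The {\em contracted coordinates} $y_j=x_j-aj$ map $\cC$ onto $\cC_0=\{y_j<y_{j+1}\}$, where $y_{j+m}=y_j+\ell$ and $\ell=L-ma$. They describe point particles of limiting density $\bar\rho=\rho/(1-a\rho)$. We use two counting functions,
\[
\nu_x=\max\{j:x_j<x\},\qquad N(y)=\max\{j:y_j<y\}.
\]

\subsection{The quantization.}

Set $\hbar$ and the mass equal to one. Let $H=\frac12\sum p_i^2$ on $L^2(\Omega)$, with Dirichlet conditions and no symmetry requirement, and write $Y(t)=e^{itH}Ye^{-itH}$. If $Y$ commutes with the translations in $(L\Z)^m$, put
\begin{equation}\label{state}
\omega_L(Y)=\frac{\Tr(\chi Ye^{-\beta H}\chi)}{\Tr(\chi e^{-\beta H}\chi)},\qquad \chi=\one_{[0,L)^m}.
\end{equation}
Both traces are integrals over the Bloch parameters. With $\R^m$ in place of $\Omega$, this is the Gibbs state of \cite[\S3.1]{L}.

Fix $w\ge a$ and $I=[0,w)$. The {\em local algebra} $\fM$ consists of the bounded sequences $A=(A^{(j)})_{j\ge0}$, where $A^{(j)}$ is an operator on $L^2(I^j)$ commuting with permutations. Its norm is $\|A\|=\sup_j\|A^{(j)}\|$. Write $L^2(I+L\Z)=L^2(I)\otimes\ell^2(\Z)$. Where exactly $j$ coordinates lie in $I+L\Z$, let $A$ act as $A^{(j)}$ on their $L^2(I)$ factors. The compression of this operator to $L^2(\Omega)$ is again called $A$, and $A_x$ is its translate by $x$. Only the terms $j\le j_0=\lceil w/a\rceil$ survive the compression.

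Splitting $I^j$ into its ordered sectors gives $A^{(j)}=\sum_{\gamma\in S_j}A^{(j)}_\gamma\otimes\lambda(\gamma)$, where $\lambda$ is the regular representation. We regard $\gamma\in S_{j_0}$ as a permutation of $\Z$ and set $A_\gamma=(A_\gamma^{(j)}\otimes1)_j\in\fM$, with $A^{(j)}_\gamma=0$ if $\gamma\notin S_j$. Then $\|A_\gamma\|\le\|A\|$. We call $A$ {\em order preserving} if $A=A_\id$. Functions of the positions are examples.

On $L^2(\Omega)=L^2(\cC)\otimes\ell^2(W)$, the Hamiltonian acts on the first factor only, and
\begin{equation}\label{decomp}
A_x=\sum_{\gamma\in S_{j_0}}\sum_{b\in\Z}(A_\gamma)_x\,\one(\nu_x=b)\otimes\lambda(\gamma^{[b]}).
\end{equation}
Here $\gamma^{[b]}\in W$ is the periodic extension of $b+i\mapsto b+\gamma(i)$, $1\le i\le j_0$.

A pair $(\gamma,\gamma')$ of permutations different from $\id$ is {\em matching} if $\gamma'(\gamma(i)+d)=i+d$ for all $i\in\Z$ and some integer $d$. This $d$ is unique, and $|d|<j_0$.

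\section{Statement of the Results.}\label{results}

Let $n(p)=(1+z^{-1}e^{\beta p^2/2})^{-1}$, with $z>0$ determined by $\int n\,dp/2\pi=\bar\rho$. Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $a,\beta,\rho,w$.

\begin{thm}\label{bounds}
For all $A,B\in\fM$ and $x,t\in\R$ the limits
\[
\omega(A)=\tdlim\omega_L(A),\qquad
F_{AB}(x,t)=\tdlim\omega_L(A_x(t)B)-\omega(A)\omega(B)
\]
exist. For $|t|\ge1$,
\[
|F_{AB}(x,t)|\le C\|A\|\|B\|\Big(|t|^{-1}+|t|^{-1/2}e^{-c|x|/\sqrt{|t|+|x|}}\Big).
\]
The second term can be omitted if $A$ or $B$ is order preserving.
\end{thm}

The leading terms are as follows. They involve a continuous function $\dot A(p)$, linear in $A$, which is defined in (\ref{dot}).

\begin{thm}\label{asym}
Let $A,B\in\fM$ and $t\to+\infty$.
\begin{itemize}
\item[(a)] Suppose that $x/t\to\xi$, and that either $\xi\ne0$ or one of $A,B$ is order preserving. Then
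\[
t\,F_{AB}(x,t)\longrightarrow\frac{n(p)(1-n(p))}{2\pi}\,\dot A(p)\dot B(p),\qquad p=(1-a\rho)\xi .
\]
\item[(b)] Suppose that $x/\sqrt t\to\zeta$, and let $D=n(0)/(\pi\beta\bar\rho^2)$. Then
\[
\sqrt t\,F_{AB}(x,t)\longrightarrow\frac{e^{-\zeta^2/2D}}{\rho\sqrt{2\pi D}}
\sum_{(\gamma,\gamma')\ \mathrm{matching}}\omega(A_\gamma)\,\omega(B_{\gamma'}).
\]
\end{itemize}
There are observables for which these limits are nonzero, so both rates in Theorem \ref{bounds} are optimal.
\end{thm}

Ergodicity follows, with no restriction on the order of the limits.

\begin{cor}
Let $\Xi_s=(2s)^{-1}\int_{-s}^s(A(t)-\omega(A))\,dt$ with $s\ge1$. Then $\tdlim\omega_L(\Xi_s^*\Xi_s)\le C\|A\|^2s^{-1/2}$. Moreover $\omega_L(\Xi_s^*\Xi_s)\to0$ when $s\to\infty$ jointly with the thermodynamic limit.
\end{cor}
{\sc Proof.} The first claim follows from Theorem \ref{bounds} by dominated convergence. For $s'\ge s$, the operator $\Xi_{s'}$ is within $C\|A\|s/s'$ in norm of an average of time translates of $\Xi_s$. This gives the second. \qed

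For the model of \cite{L} the estimate holds already in finite volume.

\begin{thm}\label{ideal}
Replace $\Omega$ by $\R^m$, and let $L>w$, $m\le\rho_1L$. For all $A,B\in\fM$, $x\in\R$ and $|t|\ge1$,
\[
|\omega_L(A_x(t)B)-\omega_L(A)\omega_L(B)|\le C\|A\|\|B\|\big(|t|^{-1}+L^{-1}\big),
\]
where $C$ depends only on $\beta,\rho_1,w$. The power $|t|^{-1}$ is optimal.
\end{thm}

We add some comments.
\begin{enumerate}
\item A wave function of Bose or Fermi rods is determined by its restriction to $\cC$, and the gauge-invariant local operators act there as the order-preserving observables \cite{Gi}. The Gibbs states, averaged over the common Bloch parameter, agree with $\omega_L$ on these. Hence the $|t|^{-1}$ bound and Theorem \ref{asym}(a) hold for all bounded gauge-invariant local observables of Bose and Fermi rods.
\item The function $\dot A(p)$ is $2\pi$ times the functional derivative of $\omega(A)$ with respect to $n(p)$. Theorem \ref{asym}(a) is thus the hydrodynamic projection formula, and it holds pointwise, without averaging over space or time. For the density it agrees with the expression obtained in \cite{G}.
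\item Theorem \ref{ideal} implies (\ref{mix}), with the limits taken jointly, for the Weyl operators on which the proof in \cite{L} is carried out. See the end of \S\ref{pfideal}.
\item For rods, our rates refer to the thermodynamic limit taken first. We treat two-time correlations only, and we do not construct an infinite-volume algebra.
\end{enumerate}

\section{The Proofs.}\label{proofs}

We assume throughout that $\|A\|,\|B\|\le1$ and that $L$ is large. Let $\mathcal F$ be the fermionic Fock space over $L^2(I)$, let $M$ be its number operator, and let $\fA$ be the algebra of bounded operators commuting with $M$. Antisymmetric functions are identified with their restrictions to the ordered sector. For $O\in\fA$ we write $O[y]$ for its action on the contracted particles in $y+I$, repeated with period $\ell$. Second quantization is denoted by $\Gamma$.

Everything rests on the following representation.

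\begin{lemma}\label{anchor}
Let $A$ be order preserving. There are operators $O_r\in\fA$, $r\ge0$, independent of $m,L,x,b$, with $\|O_r\|\le\|A\|$ and $O_r=0$ on $\{M<r\}$, such that
\[
A_x\,\one(\nu_x=b)=\sum_{r\ge0}O_r[y]\,\one(N(y)=b-r),\qquad y=x-a(b+1).
\]
\end{lemma}
{\sc Proof.} The condition $\nu_x=b$ means $y_b<y+a$ and $y_{b+1}\ge y$. Equivalently, $r=b-N(y)$ is nonnegative and $[y,y+a)$ contains at least $r$ contracted particles. In that case rod $b+i$, $i\ge1$, corresponds to the $(r+i)$-th particle to the right of $y$, and
\[
x_{b+i}-x=(y_{b+i}-y)+a(i-1).
\]
So the rods in $x+I$ correspond to particles in $y+I$, both before and after $A$ acts. Which particles these are is determined by $r$ and by the configuration in $y+I$. The hard-core constraint only says that the $y_j$ increase, and this is automatic with respect to the particles outside $y+I$. Hence on this event $A_x$ is an operator $O_r$ of the particles in $y+I$. \qed

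\subsection{Reduction to free fermions.}

Let $J$ be the relabeling $x_j\mapsto x_{j+1}$ of $\cC$. Put $Q_b=\one(\nu_0=b)$, and let $\psi$ be $e^{-\beta H/2}$ on $L^2(\cC)$, normalized by $\|\psi Q_0\|_\HS=1$. The set $\{\nu_0=0\}$ is a fundamental domain for $J$, and the cell in (\ref{state}) consists of $m!$ copies of it. The expectation of a symmetric operator is therefore
\[
\omega_L(Y)=\Tr(Q_0\psi Y\psi Q_0),
\]
where $Y$ is its compression to $\cC$. In particular $\omega_L(A)=\omega_L(A_\id)$.

For order-preserving $A,B$ define
\[
F_k^L(A,B)=\omega_L\Big(\sum_b\big[A_x\one(\nu_x=b+k)\big](t)\,\one(\nu_0=b)\,B\Big).
\]
For general $A,B$ and $m>2j_0$, formula (\ref{decomp}) gives
\begin{equation}\label{split}
\omega_L(A_x(t)B)=\sum_{k\in\Z}F^L_k(A_\id,B_\id)
+\sum_{(\gamma,\gamma')\ \mathrm{matching}}\ \sum_{k\in d+m\Z}F_k^L(A_\gamma,B_{\gamma'}),
\end{equation}
because only the terms with $\gamma^{[b]}\gamma'^{[b']}=\id$ survive the compression to $\cC$. The sums over $k$ are controlled by the next lemma, proved in \S\ref{apptight}.

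\begin{lemma}\label{tight}
For fixed $x,t$, the sum $\sum_k|k|^{1/4}|F_k^L(A,B)|$ stays bounded in the thermodynamic limit.
\end{lemma}

Let $J_0$ be the relabeling $y_j\mapsto y_{j+1}$ of $\cC_0$. Its Bloch fibers are the spaces of $m$ free fermions on a circle of length $\ell$ with flux $\varphi\in[0,2\pi)$. On operators commuting with $J_0$, put
\[
\omega^0_L(Y)=\int\Tr_\varphi(Ye^{-\beta H})\,d\varphi\Big/\int\Tr_\varphi e^{-\beta H}\,d\varphi .
\]
Since $J$ and $J_0$ differ by a translation, a translation-invariant $Y$ commutes with both or with neither. In the first case $\omega_L(Y)=\omega_L^0(Y)$, as both states are computed from the trace per unit length of the center of mass.

Fix a smooth nonincreasing function $g$ with $g=1$ on $(-\infty,0]$ and $g=0$ on $[w,\infty)$. Let $g_\ell$ agree with $g$ on $[0,\ell)$ and satisfy $g_\ell(q+\ell)=g_\ell(q)-1$. For operators $R,R'$ on $\mathcal F$ commuting with $M$, set
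\[
G^L(R,R')=\omega_L^0\Big(\big[R[y]\,\Gamma(e^{i\theta g_\ell(\cdot-y)})\big](t)\ \Gamma(e^{-i\theta g_\ell})\,R'[0]\Big).
\]
This depends also on $\theta,y,t$. If $O_r,O_r'$ correspond to $A,B$ by Lemma \ref{anchor}, define
\[
R^\theta=\sum_re^{i\theta r}O_r\,\Gamma(e^{-i\theta g}),\qquad
R'^\theta=\Gamma(e^{i\theta g})\sum_re^{-i\theta r}O'_r .
\]
On $\{M=j\}$ their norms are at most $(j+1)e^{2j|\operatorname{Im}\theta|}$.

\begin{lemma}\label{reduce}
For order-preserving $A,B$, and with $y=x-ak$,
\[
\omega_L(A)=\frac\ell L\,\omega_L^0(R^0[0]),\qquad
F_k^L(A,B)=\frac\ell L\int_{-\pi}^\pi e^{-i\theta k}\,G^L(R^\theta,R'^\theta)\,\frac{d\theta}{2\pi}.
\]
\end{lemma}
{\sc Proof.} Average the operator defining $F^L_k$ over translations by $s\in[0,L)$. Its expectation is unchanged and can now be computed with $\omega_L^0$. By Lemma \ref{anchor} the average is $L^{-1}\int_0^Lds\sum_bY(s-a(b+1),b)$, where
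\[
Y(u,b)=\sum_{r,r'}\big[O_r[u+y]\one(N(u+y)=b+k-r)\big](t)\ \one(N(u)=b-r')\,O'_{r'}[u].
\]
We have $Y(u+\ell,b+m)=Y(u,b)$. The image of $[0,L)\times\Z$ under $(s,b)\mapsto(s-a(b+1),b)$ is a fundamental domain for this shift, and so is $[0,\ell)\times\Z$. The average therefore equals $L^{-1}\int_0^\ell du\sum_bY(u,b)$. (The rearrangement is legitimate on compactly supported vectors, where only a bounded set of $(u,b)$ contributes modulo the shift.) Translation invariance gives $F_k^L=(\ell/L)\,\omega^0_L(\sum_bY(0,b))$.

Now write the sum over $b$ as a Fourier integral over $\theta$, and use
\[
e^{i\theta N(y)}=\Gamma(e^{-i\theta g})[y]\ \Gamma(e^{i\theta g_\ell(\cdot-y)}).
\]
This proves the second formula. The first is obtained in the same way. \qed

\subsection{The determinants.}

We need quasi-free functionals whose covariance is not positive. The next two lemmas are proved in \S\ref{appqf} and \S\ref{applim}.

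\begin{lemma}\label{qf}
For each trace-class operator $K$ on a separable Hilbert space there is a unique normal functional $\Phi_K$ on the number-preserving operators of its fermionic Fock space such that $\Phi_K(\Gamma(v))=\det(1+K(v-1))$. It satisfies
\[
|\Phi_K(Y)|\le\|Ye^{-M}\|\exp(4e\|K\|_1),
\]
and it is an entire function of $K$ for each $Y$ with $\|Ye^{-M}\|<\infty$.
\end{lemma}

On $L^2(\R)$ let $q,p$ be position and momentum, and write $n$ for $n(p)$. Let $\iota:L^2(I)\to L^2(\R)$ be the inclusion, and set
\begin{gather*}
S=e^{i(tp^2/2-yp)},\qquad \iota_1=S\iota,\qquad\iota_2=\iota,\qquad n_I=\iota^*n\iota,\\
g_1=SgS^{-1},\qquad g_2=g,\qquad U=e^{i\theta g_1}e^{-i\theta g_2}.
\end{gather*}
A {\em test operator} is an operator $v$ on $L^2(I)$ such that $v-1$ has finite rank and a smooth kernel with compact support in $(0,w)^2$. For test operators, the $\Gamma(v)$ span a strongly dense $*$-subalgebra of $\fA$.

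\begin{lemma}\label{limit}
Let $\theta,y,t$ be real, and let $R(1+M)^{-1}$ and $R'(1+M)^{-1}$ belong to $\fA$. Then $\omega_L^0(R[0])\to\Phi_{n_I}(R)$. Also $G^L(R,R')$ converges, boundedly in $\theta$, to a limit satisfying
\[
|G(R,R')|^2\le\Phi_{n_I}(RR^*)\,\Phi_{n_I}(R'^*R').
\]
For test operators $v=1+X$ and $v'=1+X'$,
\begin{gather*}
G(\Gamma(v),\Gamma(v'))=\det\big(1+n^{1/2}(u-1)n^{1/2}\big),\\
u=(1+\iota_1X\iota_1^*)\,U\,(1+\iota_2X'\iota_2^*).
\end{gather*}
\end{lemma}

To separate the observables from the twist, define
\begin{gather*}
\Lambda=1+n^{1/2}(U-1)n^{1/2},\qquad
\mathsf b=\begin{pmatrix}0&\iota_1^*U\iota_2\\0&0\end{pmatrix},\\
E_+=n^{1/2}(\iota_1,\ U\iota_2),\qquad
E_-=\begin{pmatrix}\iota_1^*U\\ \iota_2^*\end{pmatrix}n^{1/2}.
\end{gather*}
When $\Lambda$ is invertible, put $K=E_-\Lambda^{-1}E_+-\mathsf b$. This is a $2\times2$ matrix $(K_{ij}(\theta))$ of operators on $L^2(I)$. Let $\Pi_p$ be the rank-one operator on $L^2(I)$ with kernel $e^{ip(q-q')}$. The following estimates are proved in \S\ref{appest}.

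\begin{lemma}\label{est}
Let $|t|\ge1$ and $T=|t|+|y|$.
\begin{itemize}
\item[(a)] For $|\theta|\le\pi$ we have $\|E_\pm\|_\HS\le C$, $\|\mathsf b\|_1\le C|t|^{-1/2}$ and $\|\Lambda-1\|_1\le CT$. These operators are analytic in $\theta$.
\item[(b)] For $\theta\in[-\pi,\pi]$ we have $\Lambda^*\Lambda\le1$ and $\Tr(1-\Lambda^*\Lambda)\ge c\theta^2T$.
\item[(c)] For $|\theta|\le1/5$ we have $\|\Lambda^{-1}\|\le2$ and
\[
\log\det\Lambda=i\theta\bar\rho y-\theta^2V/2+O(|\theta|^3T),\qquad cT\le\operatorname{Re}V\le|V|\le CT .
\]
Moreover $K_{11}(0)=K_{22}(0)=n_I$ and $\|K_{12}(0)\|_1+\|K_{21}(0)\|_1\le C|t|^{-1/2}$.
\item[(d)] Let $t\to+\infty$ and $y/t\to p$. Then
\[
V/t\to\sigma(p)=\int n(p')(1-n(p'))\,|p'-p|\,\frac{dp'}{2\pi}.
\]
In trace norm, $K_{11}'(0)$ and $K_{22}'(0)$ have limits depending only on $p$, while $K'_{12}(0)$ and $K'_{21}(0)$ tend to zero. For suitable phases $\epsilon=\epsilon(y,t)$,
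\[
\epsilon\sqrt{2\pi t}\,K_{12}(0)\to-(1-n(p))\Pi_p,\qquad
\bar\epsilon\sqrt{2\pi t}\,K_{21}(0)\to n(p)\Pi_p .
\]
\end{itemize}
\end{lemma}

From now on $|t|\ge1$. With $\mathsf X=X\oplus X'$ we have $(\mathsf b\mathsf X)^2=0$, and expanding $u$ gives
\begin{equation}\label{pencil}
1+n^{1/2}(u-1)n^{1/2}=\Lambda+E_+\mathsf X(1-\mathsf b\mathsf X)^{-1}E_- .
\end{equation}
Since $\det(1-\mathsf b\mathsf X)=1$, the determinant of (\ref{pencil}) is $\det\Lambda\,\det(1+K\mathsf X)$ whenever $\Lambda$ is invertible. Thus
\begin{equation}\label{factor}
G(R,R')=\det\Lambda\ \Phi_K(R\otimes R').
\end{equation}
We have shown this for $R=\Gamma(v)$, $R'=\Gamma(v')$. It extends to all $R,R'$ of Lemma \ref{limit}, by truncating $M$ and using Kaplansky's density theorem.

For large twists $\Lambda$ need not be invertible. However, the determinant of (\ref{pencil}) is an affine function of each singular value $s_i$ of $\Lambda$, when the singular vectors are held fixed. Write each of the finitely many $s_i<1/2$ as a convex combination of $\pm1/2$. Then $G$ is a convex combination of expressions (\ref{factor}), with $\Lambda$ replaced by operators $\tilde\Lambda$ satisfying $\|\tilde\Lambda^{-1}\|\le2$ and
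\[
|\det\tilde\Lambda|=\prod_i\max(s_i,\tfrac12)\le\exp\Big(-\tfrac12\sum_i(1-s_i^2)\Big).
\]
The corresponding $K$ are bounded in trace norm. Lemmas \ref{qf} and \ref{est}(a,b) give
\begin{equation}\label{large}
|G(R^\theta,R'^\theta)|\le Ce^{-c\theta^2T},\qquad\theta\in[-\pi,\pi].
\end{equation}

\subsection{Proof of Theorem \ref{bounds}.}

By Lemmas \ref{reduce} and \ref{limit}, $\omega(A)=(1-a\rho)\Phi_{n_I}(R^0)$ for order-preserving $A$, and each $F^L_k$ has a limit $F_k$. Lemma \ref{tight} lets us pass to the limit in (\ref{split}). Subtracting constants from $A$ and $B$, we obtain
\begin{equation}\label{split2}
F_{AB}=\sum_{k\in\Z}F_k\big(A_\id-\omega(A),B_\id-\omega(B)\big)
+\sum_{(\gamma,\gamma')\ \mathrm{matching}}F_d(A_\gamma,B_{\gamma'}).
\end{equation}
It remains to estimate $F_k$ for order-preserving observables.

The function $\Psi(\theta)=\Phi_{K(\theta)}(R^\theta\otimes R'^\theta)$ is analytic and bounded by $C$ for $|\theta|\le1/5$. We claim that
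\begin{equation}\label{centered}
|\Psi(\theta)|\le C(|\theta|^2+|t|^{-1})\qquad\text{if }\omega(A)=\omega(B)=0 .
\end{equation}
Multiply $K_{12}$ by $s$ and $K_{21}$ by $s'$. Then $\det(1+K\mathsf X)$ depends only on the product $ss'$, and hence so does $\Phi_K(R\otimes R')$. Cauchy's estimates and Lemma \ref{qf} give
\begin{equation}\label{taylor}
\Psi=\Phi_{K_{11}}(R^\theta)\,\Phi_{K_{22}}(R'^\theta)+\mathcal B(K_{12},K_{21})
+O\big(\|K_{12}\|_1^2\|K_{21}\|_1^2\big).
\end{equation}
Here $\mathcal B$ is a bounded bilinear form, depending continuously on $K_{11},K_{22}$ and $\theta$. If $\omega(A)=\omega(B)=0$, both factors of the first term vanish at $\theta=0$, so each is $O(|\theta|)$. By Lemma \ref{est}(c), the off-diagonal blocks are $O(|t|^{-1/2}+|\theta|)$. This proves (\ref{centered}).

Set
\[
T_k=|t|+|x-ak|,\qquad \delta_k=k-\bar\rho(x-ak)=\frac{k-\rho x}{1-a\rho}.
\]
By Lemma \ref{est}(c) there is $0<\theta_1\le1/10$ such that, for $|\alpha|,|\eta|\le\theta_1$ and $\theta=\alpha+i\eta$,
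\[
\big|e^{-i\theta\bar\rho y}\det\Lambda\big|\le\exp(-c\alpha^2T+C\eta^2T).
\]
By (\ref{factor}) and (\ref{large}), with $y=x-ak$,
\begin{equation}\label{integral}
F_k=(1-a\rho)\int_{-\theta_1}^{\theta_1}e^{-i\theta\delta_k}\,
\big(e^{-i\theta\bar\rho y}\det\Lambda\big)\,\Psi(\theta)\,\frac{d\theta}{2\pi}+O(e^{-cT_k}).
\end{equation}
Move the contour to $\eta=-\operatorname{sgn}(\delta_k)\,\theta_1T_k^{-1/2}$. The vertical sides contribute $O(e^{-cT_k})$, so
\begin{equation}\label{Fk}
|F_k|\le C\varepsilon\,T_k^{-1/2}e^{-c|\delta_k|/\sqrt{T_k}}+Ce^{-cT_k}.
\end{equation}
Here $\varepsilon=1$ in general, and by (\ref{centered}) we may take $\varepsilon=|t|^{-1}$ if $\omega(A)=\omega(B)=0$.

To sum over $k$, let $T_*=|t|+(1-a\rho)|x|$ and note that $|T_k-T_*|\le a|\delta_k|$. If $a|\delta_k|\le T_*/2$, then $T_k$ is comparable to $T_*$, and these terms add up to at most $C\varepsilon$. For the other terms $T_k\le3a|\delta_k|$, so the first term in (\ref{Fk}) is at most $C\varepsilon e^{-c\sqrt{|\delta_k|}}$. Finally $\sum_ke^{-cT_k}\le Ce^{-c|t|}$.

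The first sum in (\ref{split2}) is therefore $O(|t|^{-1})$, uniformly in $x$. The second is a finite sum with $|d|<j_0$, to which we apply (\ref{Fk}) with $\varepsilon=1$. It vanishes if $A$ or $B$ is order preserving. \qed

\subsection{Proof of Theorem \ref{asym}.}

For $A\in\fM$, let $R^0$ be associated with $A_\id-\omega(A)$, and define
\begin{equation}\label{dot}
\dot A(p)=(1-a\rho)\,\frac{d}{ds}\Phi_{n_I+s\Pi_p}(R^0)\Big|_{s=0}.
\end{equation}
The interpretation given in \S\ref{results} follows from $n_I=\int n(p)\Pi_p\,dp/2\pi$ and $1-a\rho=(1+a\bar\rho)^{-1}$.

(a) The second sum in (\ref{split2}) is either zero or $O(e^{-c\sqrt t})$. In the first sum, (\ref{Fk}) shows that the terms with $|\delta_k|>\lambda\sqrt t$ contribute at most $t^{-1}$ times a quantity that tends to zero with $1/\lambda$. For the remaining terms, $y/t\to p$ uniformly.

We compute $\mathcal B$ at $\theta=0$, where $K_{11}=K_{22}=n_I$. For small $X,X'$, the term of $\det(1+K\mathsf X)$ that is bilinear in $K_{12},K_{21}$ is
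\[
-\det(1+n_IX)\det(1+n_IX')\,\Tr\big[K_{12}X'(1+n_IX')^{-1}K_{21}X(1+n_IX)^{-1}\big].
\]
If $K_{12}=K_{21}=\Pi_p$, the trace factorizes, and this is minus the product of the $s$-derivatives at zero of $\det(1+(n_I+s\Pi_p)X)$ and $\det(1+(n_I+s\Pi_p)X')$. By analyticity in $X,X'$ and density,
\[
\mathcal B(\Pi_p,\Pi_p)=-(1-a\rho)^{-2}\dot A(p)\dot B(p).
\]

Put $\theta=\alpha/\sqrt t$. By Lemma \ref{est}(d), $\sqrt t\,(K_{ij}(\theta)-K_{ij}(0))\to0$ for $i\ne j$. Each factor of the first term of (\ref{taylor}), multiplied by $\sqrt t$, converges to a constant times $\alpha$. Hence, locally uniformly in $\alpha$,
\[
t\,\Psi(\alpha/\sqrt t)\to\mu\alpha^2+\kappa,\qquad
\kappa=\frac{n(p)(1-n(p))\dot A(p)\dot B(p)}{2\pi(1-a\rho)^2},
\]
for some constant $\mu$. By (\ref{centered}) we may use dominated convergence in (\ref{integral}). Uniformly for $|\delta_k|\le\lambda\sqrt t$,
\[
t^{3/2}F_k=(1-a\rho)\int_\R e^{-i\alpha\delta_k/\sqrt t-\sigma(p)\alpha^2/2}(\mu\alpha^2+\kappa)\,\frac{d\alpha}{2\pi}+o(1).
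\]
The points $\delta_k/\sqrt t$ have spacing $1/((1-a\rho)\sqrt t)$, so $t\sum_kF_k$ is a Riemann sum. Letting $t\to\infty$ and then $\lambda\to\infty$, Fourier inversion gives the limit $(1-a\rho)^2\kappa$. The constant $\mu$ drops out.

(b) Now the first sum in (\ref{split2}) is negligible. For $k=d$ we have $y/t\to0$ and $\delta_d/\sqrt t\to-\bar\rho\zeta$. By (\ref{taylor}), $\Psi(\alpha/\sqrt t)\to(1-a\rho)^{-2}\omega(A_\gamma)\omega(B_{\gamma'})$. Thus (\ref{integral}) gives
\[
\sqrt t\,F_d(A_\gamma,B_{\gamma'})\to\frac{\omega(A_\gamma)\omega(B_{\gamma'})}{1-a\rho}\,
\frac{e^{-\bar\rho^2\zeta^2/2\sigma(0)}}{\sqrt{2\pi\sigma(0)}}.
\]
Since $n'=-\beta p\,n(1-n)$, we have $\sigma(0)=n(0)/\pi\beta=\bar\rho^2D$. This is the stated formula.

For optimality, first take $w=a$ and let $A=B$ be the indicator that $I$ contains a rod. The sum $\sum_rO_r$ equals $M$ for $A$, and $1+M$ for the identity. So $\omega(A)=a\rho$ and $\dot A=a(1-a\rho)^2\ne0$.

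Next take $w=2a$, let $A^{(2)}$ be the exchange of the two coordinates, and let $A^{(j)}=0$ for $j\ne2$. With $B=A$, the sum in (b) is the square of the probability that $I$ contains two rods. This is positive, because the $O_r$ for that event are projections, $O_0\ne0$, and the state $\Phi_{n_I}$ is faithful. \qed

\subsection{Proof of Theorem \ref{ideal}.}\label{pfideal}

In this subsection $\Gamma(v)=(v^{\otimes j})_j\in\fM$, with $\|v\|\le1$. By polarization these elements span a $\sigma$-weakly dense subalgebra of $\fM$.

Consider the functions $(v,v')\mapsto\sum_{i,j}\Tr(\varrho_{ij}\,v^{\otimes i}\otimes v'^{\otimes j})$, normed by the infimum of $\sum\|\varrho_{ij}\|_1$ over all such representations. They form a Banach algebra under pointwise multiplication. Each of them extends uniquely to a separately normal bilinear form on $\fM$, bounded by its norm.

The state $\omega_L$ is now a product state. With $X=v-1$, $X'=v'-1$ and $h=p^2/2$,
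\begin{align*}
\omega_L(\Gamma(v)_x(t)\,\Gamma(v'))&=\big(1+L^{-1}(f+f'+f_2)\big)^m,\\
\omega_L(\Gamma(v))\,\omega_L(\Gamma(v'))&=\big(1+L^{-1}(f+f'+ff'/L)\big)^m .
\end{align*}
Here $f=\sqrt{2\pi\beta}\Tr(X\iota^*e^{-\beta h}\iota)$, $f'$ is the same expression with $X'$, and
\[
f_2=\sqrt{2\pi\beta}\sum_{y\in x+L\Z}\Tr\big(X\,\iota^*S^{-1}\iota\,X'\,\iota^*e^{-\beta h}S\iota\big).
\]
The norm of a summand is at most $4\|\iota^*S^{-1}\iota\|_1\|\iota^*e^{-\beta h}S\iota\|_1$. The first factor is $O(|t|^{-1/2})$ by (\ref{kernel}) below. The second operator has kernel $(2\pi\tau)^{-1/2}e^{-(q-q'-y)^2/2\tau}$, with $\tau=\beta-it$. Factoring out $e^{-y^2/2\tau}e^{y(q-q')/\tau}$ bounds its trace norm by $C|t|^{-1/2}e^{-cy^2/t^2}$. Summing over $y$ gives $\|f_2\|\le C(|t|^{-1}+L^{-1})$.

The two $m$-th powers therefore differ in norm by at most
\[
\frac mL\,(1+C/L)^{m-1}\,\|f_2-ff'/L\|\le C(|t|^{-1}+L^{-1}).
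\]
For $A=B=\Gamma(0)$ and $x=0$, the connected correlation in the thermodynamic limit is asymptotic to $\rho e^{-2\rho w}w^2\sqrt{\beta/2\pi}\,|t|^{-1}$. So the power is optimal. \qed

{\sc Remark.} The observables used in \cite[\S4.1]{L} are linear combinations of sums, over $j$-tuples of distinct particles, of the periodized Weyl quantization of a symbol in $C_0^\infty(\R^{2j})$. The kernel of such a quantization is a Schwartz function. It is therefore an absolutely convergent series of tensor products of operators $|e\rangle\langle e'|$, with $e,e'$ unit vectors supported in unit intervals. For one such product, the sum $Y$ over distinct particles satisfies $\omega_L(Y^*Y)+\omega_L(YY^*)\le C_j$: on expanding in the product state, each index that occurs gives a factor $m\cdot O(1/L)$. Truncating the series, and then the number of particles in the window, approximates the observable in these norms by a translate of an element of some $\fM$, uniformly in large $L$. The Cauchy-Schwarz inequality and Theorem \ref{ideal} now give (\ref{mix}) with the limits taken jointly.

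\appendix
\section{Appendix.}

\subsection{Proof of Lemma \ref{qf}.}\label{appqf}

Let $K=\sum s_i|e_i\rangle\langle e'_i|$ be a singular value decomposition. Then
\[
\det(1+K(v-1))=\sum_{P\ \mathrm{finite}}\Big(\prod_{i\in P}s_i\Big)
\det\big[\langle e'_i,ve_l\rangle-\langle e'_i,e_l\rangle\big]_{i,l\in P}.
\]
Expand the last determinant into at most $4^{|P|}$ products of a minor of $[\langle e_i',ve_l\rangle]$ and a minor of $[\langle e'_i,e_l\rangle]$. The second minor has modulus at most one. The first is a matrix element of $\Gamma(v)$ between unit vectors with at most $|P|$ particles. Replacing $\Gamma(v)$ by $Y$ defines $\Phi_K(Y)$, with
\[
|\Phi_K(Y)|\le\|Ye^{-M}\|\prod_i(1+4es_i).
\]
Uniqueness holds because the $\Gamma(v)$ span a strongly dense $*$-algebra. Analyticity is clear on that span, and extends by the bound and Vitali's theorem. \qed

\subsection{Proof of Lemma \ref{limit}.}\label{applim}

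{\em Occupation numbers.} In the fiber $\varphi$ the momenta run over $(2\pi\Z+\varphi)/\ell$. All estimates below are uniform in $\varphi$. Take independent Bernoulli occupation numbers with Fermi means $n_L(p)$, at the fugacity $z_L$ for which their sum $\Sigma$ has mean $m$. Then $z_L\to z$, the variance of $\Sigma$ is of order $\ell$, and the canonical state is their law conditioned on $\Sigma=m$. For distinct momenta, the canonical probability that all are occupied is
\[
\langle p_1,\dots,p_j\rangle=\prod_in_L(p_i)\ \frac{\mathbb P(\Sigma'=m-j)}{\mathbb P(\Sigma=m)},
\]
where $\Sigma'$ omits these $j$ modes.

For any sum of independent Bernoulli variables with variance $s^2$, the point probabilities differ from the corresponding Gaussian density by $O(s^{-2})$, uniformly \cite{P}. So the ratio tends to one for fixed $j$. Also $\mathbb P(\Sigma=m-j)\ge\mathbb P(\Sigma'=m-j)\prod_i(1-n_L(p_i))$, which gives for all $j$
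\begin{equation}\label{occ}
\langle p_1,\dots,p_j\rangle\le C\prod_iz_Le^{-\beta p_i^2/2}.
\end{equation}

{\em Test operators.} Here $G^L=\omega_L^0(\Gamma(u_L))$, where $u_L$ is the periodic analogue of $u$. Let $e_p(q)=e^{ipq}$ and $k_L(p,p')=\int_0^\ell\bar e_p\,(u_L-1)e_{p'}\,dq$. In each fiber the expectation is
\begin{equation}\label{fred}
\sum_{j\ge0}\frac1{j!\,\ell^j}\sum_{p_1,\dots,p_j\ \mathrm{distinct}}\langle p_1,\dots,p_j\rangle\det[k_L(p_i,p_l)].
\end{equation}
Write $u=Sv_1S^{-1}v_2$, with $v_1=(1+\iota X\iota^*)e^{i\theta g}$ and $v_2=e^{-i\theta g}(1+\iota X'\iota^*)$. With $S^s=e^{is(tp^2/2-yp)}$,
\begin{equation}\label{duhamel}
u-1=\int_0^1S^s\mathcal DS^{-s}v_2\,ds+(v_1v_2-1),\qquad\mathcal D=i[tp^2/2-yp,\,v_1].
\end{equation}
The operator $v_1v_2-1$ has a smooth compactly supported kernel. The operator $\mathcal D$ is the sum of such an operator and a first-order differential operator with coefficients in $C_0^\infty$.

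The same formula holds for $u_L$ with the periodized operators. Unfolding the sum over periods, its first term contributes to $k_L$ the quantity
\[
\int_0^1ds\ e^{is(tp^2/2-yp)}\int_\R\overline{S^s\mathcal D^*e_p}\ v_{2,L}e_{p'}\,dq .
\]
The function $S^s\mathcal D^*e_p$ is Schwartz, with seminorms polynomially bounded in $p$. The function $v_{2,L}e_{p'}$ is uniformly bounded and equals $v_2e_{p'}$ on $(-\ell/2,\ell/2)$. Hence $|k_L(p,p')|\le C(1+|p|)^C$, with constants depending on $v,v',y,t$. Also $k_L/2\pi$ converges locally uniformly to the momentum kernel of $u-1$.

By (\ref{occ}) and Hadamard's inequality, (\ref{fred}) converges to the Fredholm series of $n^{1/2}(u-1)n^{1/2}$. This operator has a continuous kernel and is trace class by (\ref{duhamel}), so the series is its determinant.

{\em General operators.} The case $\theta=y=t=0$ shows that $\omega_L^0\to\Phi_{n_I}$ on the span of the $\Gamma(v)$. Moreover $\omega_L^0(M)=wm/\ell\to\Tr n_I$. Given an orthonormal basis in $C_0^\infty(0,w)$, the expected number of particles outside its first $j$ vectors is therefore small for large $j$, uniformly in large $L$. So the local density matrices converge in trace norm. The series (\ref{fred}) with (\ref{occ}) also bounds $\omega^0_L(2^M)$, so expectations of operators growing polynomially in $M$ converge as well. Finally
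\[
|G^L(R,R')|^2\le\omega_L^0(RR^*)\,\omega_L^0(R'^*R').
\]
Approximating $R,R'$ in the limiting seminorms by elements of the span finishes the proof. \qed

\subsection{Proof of Lemma \ref{tight}.}\label{apptight}

Constants here may depend on $x,t$. Let $P_b=\one(\nu_x=b)(t)$, and put $\alpha_b=\|Q_b\psi Q_0\|_\HS$ and $\alpha'_b=\|P_b\psi Q_0\|_\HS$. Since $A_x(t)$ commutes with $P_b$ and $B$ commutes with $Q_b$,
\[
|F_k^L|\le\sum_b\alpha'_{b+k}\,\alpha_b .
\]
It suffices to prove $\sum b^2\alpha_b'^2\le C$. Indeed, this gives $\sum(1+|b|)^{1/4}\alpha'_b\le C$ by the Cauchy-Schwarz inequality, and $\alpha_b$ is the case $x=t=0$.

For $Y$ commuting with $J$ up to a phase, put $\|Y\|_2=\|YQ_0\|_\HS$. Then $\|Y^*\|_2=\|Y\|_2$, and $\|Y\|_2^2$ is the average of the squared Hilbert-Schmidt norms over the Bloch fibers of $J$. We have
\begin{equation}\label{disp}
\sum_b|e^{i\theta b}-1|^2\alpha_b'^2=\|e^{i\theta\nu_x(t)}\psi-\psi e^{i\theta\nu_0}\|_2^2 .
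\end{equation}
Smooth the steps of $\nu_0$ over $[0,a]+L\Z$. This gives $\tilde\nu=\sum_1^mf(x_i)$, where $f(q+L)=f(q)-1$ and $f',f''$ are bounded and supported in that set. By the hard core, $|\tilde\nu-\nu_0|+|\tilde\nu-\nu_x|\le C$. We may thus replace $\nu_x$ and $\nu_0$ by $\tilde\nu$ in the norm in (\ref{disp}), with an error $C|\theta|$.

Let $\Upsilon=e^{i\theta\tilde\nu}$, which preserves the domain of $H$. In eigenbases of the fibers, the inequality
\[
|e^{it(E-E')}e^{-\beta E'/2}-e^{-\beta E/2}|\le(|t|+\beta/2)\,|E-E'|\,e^{-\beta\min(E,E')/2}
\]
gives
\[
\|\Upsilon(t)\psi-\psi\Upsilon\|_2\le C\big(\|[H,\Upsilon]\psi\|_2+\|[H,\Upsilon^*]\psi\|_2\big).
\]
For $|\theta|\le1$, we have $\Upsilon^*[H,\Upsilon]=\theta\sum_if'(x_i)p_i+O(\theta)$. In any configuration at most one of the $f'(x_i)$ is nonzero. By translation invariance,
\[
\|[H,\Upsilon]\psi\|_2^2\le C\theta^2\big(1+\omega_L(H)/L\big),
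\]
and $\omega_L(H)/L$ is bounded by (\ref{occ}). The same holds for $\Upsilon^*$. So (\ref{disp}) is $O(\theta^2)$, and Fatou's lemma completes the proof. \qed

\subsection{Proof of Lemma \ref{est}.}\label{appest}

(a) The operator $U$ is bounded on the Sobolev spaces $H^{\pm1}(\R)$, uniformly in $y,t$, and $(1+p^2)^{-1/2}\iota$ is Hilbert-Schmidt. This bounds $E_\pm$. The kernel of $\iota^*S^{-1}\iota$ is
\begin{equation}\label{kernel}
(2\pi it)^{-1/2}e^{iy^2/2t}\ e^{iqy/t}\,e^{i(q-q')^2/2t}\,e^{-iq'y/t}.
\end{equation}
The factor $e^{i(q-q')^2/2t}$ has uniformly bounded derivatives on $I\times I$, so the trace norm is $O(|t|^{-1/2})$. Since $\iota_1^*U\iota_2=e^{i\theta g}\iota^*S^{-1}\iota\,e^{-i\theta g}$, this bounds $\mathsf b$. Formula (\ref{duhamel}) with $X=X'=0$ gives $\|n^{1/2}(U-1)\|_1\le CT$, because $n^{1/2}\mathcal D$ has a Schwartz kernel and is linear in $t,y$.

(b) Since $U$ is unitary,
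\[
1-\Lambda^*\Lambda=n^{1/2}(U-1)^*(1-n)(U-1)n^{1/2}.
\]
Its trace is at least $(1-n(0))\|(SfS^{-1}-f)n^{1/2}\|_\HS^2$, with $f=e^{-i\theta g}$. For any $f$ with $f'\in C_0^\infty$, the momentum kernel of $SfS^{-1}-f$ is
\begin{equation}\label{mom}
\frac{\widehat{f'}(k)}{2\pi}\,\frac{e^{ik(tP-y)}-1}{ik},\qquad k=p-p',\quad P=\frac{p+p'}2,
\end{equation}
where $\widehat{f'}(k)=\int f'e^{-ikq}dq$. In our case $|\widehat{f'}(0)|\ge2|\theta|/\pi$, so $|\widehat{f'}(k)|\ge|\theta|/\pi$ for $|k|\le1/\pi w$. On one of the intervals $P\in\pm[1,2]$ we have $|tP-y|\ge T\ge1$. Integrating the squared modulus of (\ref{mom}) over these $k$ and $P$ gives the lower bound $c\theta^2T$.

(c) For $|\theta|\le1/5$ we have $\|U-1\|\le e^{2/5}-1<1/2$. So $\|\Lambda^{-1}\|\le2$ and $|\log\det\Lambda|\le CT$. Cauchy's estimates bound $V$ and the remainder, and (b) gives $\operatorname{Re}V\ge cT$. With $Z=g_1-g_2$, the linear coefficient is $i\Tr nZ$. This equals $i\bar\rho y$, by (\ref{mom}) and the evenness of $n$. The quadratic term gives
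\begin{equation}\label{V}
V=\Tr\big(nZ(1-n)Z\big)-\Tr\big([g,n]Z\big).
\end{equation}
The last trace is $O(1)$, because $[g,n]$ has a Schwartz kernel.

At $\theta=0$ the diagonal blocks of $K$ equal $n_I$, and
\[
K_{12}(0)=-\iota^*S^{-1}(1-n)\iota,\qquad K_{21}(0)=(\iota^*S^{-1}n\iota)^*.
\]
Write $n(p)=\int\check n(s)e^{-ips}ds$, with $\check n$ Schwartz. Then $\iota^*S^{-1}n\iota$ is the integral against $\check n(s)$ of (\ref{kernel}) with $y-s$ in place of $y$. This gives the bounds on the off-diagonal blocks.

(d) The same representation and dominated convergence give the limits of $K_{12}(0)$ and $K_{21}(0)$, with $\epsilon=e^{i\pi/4-iy^2/2t}$. For $V$, insert (\ref{mom}) with $f=g$ in (\ref{V}) and rescale $k$ by $t$. Dominated convergence and $\int4k^{-2}\sin^2(ks/2)\,dk=2\pi|s|$ give $V/t\to\sigma(p)$.

Finally,
\[
K_{jl}'(0)=i\,\iota_j^*\big(\delta_{j1}Zn+\delta_{l2}\,nZ-nZn\big)\iota_l-\mathsf b'_{jl}(0),
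\]
and $\|\mathsf b'(0)\|_1=O(t^{-1/2})$ by (a). The other terms have the form $\iota_j^*fg_if'\iota_l$, where $f,f'\in\{1,n\}$ are not both $1$. Recall that $n\iota$ is trace class.

The operator $(q+tp-y)/t$ converges in the strong resolvent sense to a shifted momentum operator, which has no eigenvalues. Hence $g_1=g(q+tp-y)$ converges strongly to the projection onto momenta below $\lim y/t$. Likewise $S^{-1}g_2S$ converges to the complementary projection, while $S^{-1}g_1S=g$. So the terms with $j=l$ converge in trace norm.

Up to adjoints, the terms with $j\ne l$ are $(\iota^*fgf')S\iota$ and $\iota^*S(fgf'\iota)$. The operators in parentheses are fixed and trace class, and $\iota^*S^{\pm1}\to0$ strongly, uniformly in $y$. These terms therefore tend to zero in trace norm. \qed

\end{document}
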